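\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Brnr}{\operatorname{Br}_{\rm nr}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title[Terminal threefolds with endomorphisms]{Unirationality and irrationality of terminal threefolds admitting non-isomorphic endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De-Qi Zhang proved that a rationally connected threefold Mori fibre space over a curve or a surface is rational if it has a ramified endomorphism. We treat the remaining case, where the endomorphism has degree $>1$ and no ramification divisor. Every rationally connected terminal threefold with such an endomorphism is unirational. We compute its unramified Brauer group and, apart from one case fibred in cubic surfaces, decide whether it is rational. These threefolds need not be stably rational, and they are birationally unbounded. We also exhibit a stably irrational Gorenstein terminal Fano fourfold of Picard number one with polarized endomorphisms.
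\end{abstract}
\maketitle

\section{Introduction}

All varieties are complex, and all endomorphisms are surjective. We write $R_f$ for the ramification divisor of an endomorphism $f$, and $\Brnr(X)$ for the Brauer group of a smooth projective model of $X$. This group vanishes when $X$ is stably rational.

Let $X$ be a rationally connected $\Q$-factorial terminal threefold with an endomorphism $f$ of degree $>1$ and a $K_X$-negative extremal contraction onto a curve or a surface. By \cite[Theorem 1.1]{Zh}, $X$ is rational if it is Gorenstein, if $K_X^3\ne0$, or if $R_f\ne0$. Each of the first two conditions implies the third, so the case left open is $R_f=0$. Zhang suggested that the Gorenstein hypothesis might be needed. Our first theorem describes the open case, without assuming a Mori fibre structure.

\begin{theorem}\label{main}
Let $X$ be a rationally connected projective threefold with terminal singularities, and let $f$ be an endomorphism of $X$ with $\deg f>1$ and $R_f=0$. Then there is a morphism $X\to\PP^1$, whose generic fibre $V$ is a smooth geometrically rational surface over $k=\C(t)$, such that:
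\begin{itemize}
\item[(1)] $X$ is unirational.
\item[(2)] $\Brnr(X)=\Br(V)$.
\item[(3)] $X$ is rational if and only if $V$ is $k$-rational, except possibly when $V$ is $k$-birational to a cubic surface of Picard rank one with trivial Brauer group.
\end{itemize}
\end{theorem}

Zhang's conclusion does fail when $R_f=0$, for both kinds of contraction.

\begin{theorem}\label{examples}
There are unirational $\Q$-factorial terminal projective threefolds, with endomorphisms of degree $>1$, of each of the following kinds.
\begin{itemize}
\item[(1)] For every $n\ge1$, a threefold $X_n$ with a $K$-negative extremal contraction onto a surface and with $\Brnr(X_n)\cong(\Z/2)^{2n-1}$.
\item[(2)] A threefold $X$ with a $K$-negative extremal contraction onto $\PP^1$ and with an element of order $3$ in $\Brnr(X)$.
\end{itemize}
None of them is stably rational, and the $X_n$ are not birationally bounded.
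\end{theorem}

In dimension four, the Gorenstein condition no longer forces rationality, even for a Fano variety with polarized endomorphisms.

\begin{theorem}\label{fano}
There is a $\Q$-factorial Gorenstein Fano fourfold of Picard number one, with isolated terminal quotient singularities, which has a polarized endomorphism of degree $q^4$ for every odd $q>1$ and is not stably rational.
\end{theorem}

We outline the proof of Theorem \ref{main}. A finite cover of $X$ turns out to be a smooth family of rational surfaces over an elliptic curve. A relative minimal model program leads to a del Pezzo fibration or a conic bundle. In the first case, the Lefschetz formulas exclude degrees $1$ and $2$. In the second, either $X$ is rational or the base is a rational elliptic surface and the discriminant lies in fibres. Multiplication by $2$ along these fibres then splits the conic bundle.

The polarized case of Zhang's theorem is \cite[Theorem 3.3]{Zh2}. Smooth Fano threefolds with non-isomorphic endomorphisms are classified in \cite{MZZ}. An elliptic fibration on the base of the conic bundle already appears in \cite[\S3]{Zh}, as a case which could not be excluded. Quotients of threefolds fibred over curves of positive genus were used by Ou \cite{Ou} to produce rationally connected threefolds with pluri-forms.

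Koll\'ar and Xu \cite{KX} obtained irrational terminal Fano varieties with endomorphisms from Saltman's counterexamples to Noether's problem. The function field in Theorem \ref{fano} is a multiplicative invariant field of rank four. The unramified Brauer groups of such fields were computed by Hoshi, Kang and Yamasaki \cite{HKY}; see also \cite{LZZ}. What is new in that theorem is therefore the model, not the irrationality of the field.

\begin{remark}
Two questions are not settled here. We do not know whether $X$ can be rational in the case excluded in Theorem \ref{main}(3). Nor do we decide whether rationally connected varieties with polarized endomorphisms are unirational in every dimension. Part (3) relies on the recent proof of Shokurov's conjecture in \cite{CKPZ}. Our other results do not.
\end{remark}

\section{Preliminary results}

\begin{setup}\label{conv}
{\bf Conventions.} We use the terminology of \cite{KM}. A finite morphism is \emph{quasi-\'etale} if it is \'etale in codimension one. Put $k=\C(t)$.

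Let a finite group $G$ act faithfully on an elliptic curve $E$, not necessarily fixing the origin, with $E/G\cong\PP^1$. We denote by $\Gamma$ the group of all lifts of elements of $G$ to the universal cover $\C$, and by $\Lambda\subset\Gamma$ its lattice of translations. Then $\Gamma/\Lambda=\mu_r$ with $r\in\{2,3,4,6\}$. Every element of $\Gamma\setminus\Lambda$ is a rotation about a point of $\C$.
\end{setup}

The next theorem is standard; see \cite{GHS}, \cite{Is}, \cite{Ma} and \cite{Ko}. Its last part follows from the Hochschild--Serre spectral sequence, because $k$ and its algebraic extensions have cohomological dimension at most one.

\begin{theorem}\label{surf}
Let $V$ be a smooth projective geometrically rational surface over $k$.
\begin{itemize}
\item[(1)] $V(k)\ne\emptyset$. If $K_V^2\ge5$, then $V$ is $k$-rational.
\item[(2)] If $V$ is a del Pezzo surface of degree $3$ or $4$, then $V$ is $k$-unirational.
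\item[(3)] $\Br(V_L)=H^1(L,\Pic V_{\bar k})$ for every algebraic extension $L$ of $k$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{cb}
Let $Y$ be a smooth projective rational surface. Let $X$ be a threefold birational to a conic over $\C(Y)$, and let $\Delta\subset Y$ be the ramification curve of the Brauer class of this conic.
\begin{itemize}
\item[(1)] Suppose that the residue double cover of a smooth component of $\Delta$ is branched at a point. Then another component passes through that point. In particular, no connected component of $\Delta$ is a normal crossing tree of smooth rational curves.
\item[(2)] If $\Delta$ is smooth with $c\ge1$ components, then $\Brnr(X)\cong(\Z/2)^{c-1}$.
\item[(3)] If $\Delta$ contains a curve $\Delta_0$ with at worst nodes such that $|2K_Y+\Delta_0|\ne\emptyset$, then $X$ is not rational.
\end{itemize}
\end{theorem}

\begin{proof}
For (1) and (2), see \cite{AM} and \cite{Pr}. For (3), take a standard conic bundle model of $X$ over a blowup $Y_1$ of $Y$ (see \cite{Pr}). Its discriminant $\Delta_1$ contains the strict transform of $\Delta_0$. All multiplicities of $\Delta_0$, including infinitely near ones, are at most $2$. Hence $|2K_{Y_1}+\Delta_1|\ne\emptyset$. By \cite[Corollary 4.3]{CKPZ}, a standard conic bundle over a rational surface with this property is not rational.
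\end{proof}

\begin{lemma}\label{halphen}
In Theorem \ref{cb}, suppose that $Y$ has a genus one fibration over $\PP^1$ and that $\Delta$ is contained in fibres. Then $X$ is unirational.
\end{lemma}

\begin{proof}
Let $C$ be the generic fibre, defined over $L=\C(\PP^1)$, and let $J$ be its Jacobian. We use three facts from Ogg--Shafarevich theory \cite[Chapter V]{CD}.
\begin{itemize}
\item A relatively minimal genus one fibration is a rational surface if and only if its Jacobian surface is rational and it has at most one multiple fibre.
\item For a rational Jacobian surface, $H^1(L,J)$ is the direct sum of the local groups $H^1(L_b,J)$, $b\in\PP^1$. Each of these is $(\Q/\Z)^2$, $\Q/\Z$ or $0$.
\item The multiplicity of a fibre of a torsor is the order of its local invariant.
\end{itemize}
So $[C]$ is supported at no more than one point. We can write $[C]=2[C']$, where $C'$ has the same support. Then $C'$ is the generic fibre of a rational surface $Y'$. There is a morphism $\nu:C'\to C$ which is geometrically multiplication by $2$.

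The class $\alpha$ of the conic lies in
$$\Br(C)=H^1(L,\Pic C_{\bar L})=H^1(L,J)/\langle[C]\rangle.$$
Represent it by $\eta\in H^1(L,J)$. Since $2\alpha=0$, we have $2\eta\in\langle[C]\rangle\subset\langle[C']\rangle$. The map $\nu^*$ is multiplication by $2$ on $\Pic^0$. Hence $\nu^*\alpha$ is the class of $2\eta$ modulo $[C']$, which is zero. Thus $Y'\times\PP^1$ dominates $X$.
\end{proof}

The following lemma is in the spirit of \cite{BP}. The use of equivariant cohomology is borrowed from \cite{Sh}.

\begin{lemma}\label{H1}
Let a finite cyclic group $H$ act on a smooth projective rational surface $S$, freely outside a finite set $F$. Then $H^1(H,\Pic S)=0$.
\end{lemma}

\begin{proof}
By the holomorphic Lefschetz formula, $H$ has a fixed point. Consider the spectral sequence
$$E_2^{p,q}=H^p(H,H^q(S,\Z))\Rightarrow H^{p+q}_H(S,\Z).$$
The fixed point splits off the bottom row. Its equivariant class also lifts the generator of $E_2^{0,4}$. So no nonzero differential enters or leaves $E^{3,2}$, and $H^3(H,\Pic S)$ is a subquotient of $H^5_H(S,\Z)$.

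We have $H^5_H(S,F;\Z)=H^5(S/H,F/H;\Z)=0$. Also $H^5_H(F,\Z)=0$, because the stabilizers are cyclic. Therefore $H^3(H,\Pic S)=0$, and the lemma follows by periodicity.
\end{proof}

\begin{lemma}\label{constant}
With $G$ as in \ref{conv}, let $P\to E$ be a $G$-equivariant $\PP^1$-bundle. Suppose that a $G$-invariant curve $D\subset P$ is \'etale of degree $m\ge3$ over $E$. Then the pullback of $P$ to $\C$ is $\C\times\PP^1$, the curve $D$ becomes $m$ constant sections, and $\Gamma$ acts diagonally, through a finite group on $\PP^1$.
\end{lemma}

\begin{proof}
Over $\C$ we have $m$ disjoint sections. Three of them trivialize the bundle, and the others are then constant by Picard's theorem. An element of $\Gamma$ permutes these constants, and the permutation determines its action on every fibre.
\end{proof}

\section{Smooth fibrations over elliptic curves}

Throughout this section, $X$ and $f$ are as in Theorem \ref{main}. Put $d=\deg f$.

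\begin{lemma}\label{cover}
We have $X=Z/G$, where $Z\to E$ is a smooth projective family of rational surfaces over an elliptic curve. The finite group $G$ acts on this family, faithfully on $E$ and freely outside a finite subset of $Z$. Moreover, $E/G\cong\PP^1$.
\end{lemma}

\begin{proof}
\emph{Step 1: lifting $f$ to an \'etale map} (compare \cite{NZ}). Let $U$ be the smooth locus of $X$; its complement is finite. By purity, $f$ is \'etale over $U$, so it induces an endomorphism of $\pi_1(U)$.

By \cite[Theorem 1.5]{GKP}, there is a quasi-\'etale cover $X_0\to X$, say of degree $N$, all of whose quasi-\'etale covers are \'etale. The intersection of the subgroups of index $\le N$ in $\pi_1(U)$ has finite index and is mapped into itself by every endomorphism. Let $Z\to X$ be the corresponding Galois cover, with group $G$. The group $G$ acts freely over $U$, and $Z$ is terminal. The map $f$ lifts to a quasi-\'etale endomorphism $\tilde f$ of $Z$ of degree $d$. Since $Z$ covers $X_0$, the map $\tilde f$ is \'etale. In particular, $Z$ is not rationally connected.

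\emph{Step 2: the base $B$ of the maximal rationally connected fibration of $Z$ is a curve.} Take a small $\Q$-factorialization of $X$ and run a minimal model program, ending with a Mori fibre space $X'\to Y$. No divisor is extracted. So the normalization $Z'$ of $X'$ in $\C(Z)$ is quasi-\'etale over $X'$.

If $Y$ is a point, then $Z'$ is a terminal Fano variety. It is then rationally connected \cite{Zq}, contrary to Step 1.

If $Y$ is a curve, a general fibre is a smooth rational surface in the smooth locus of $X'$. It lifts to $Z'$, so $\dim B\le1$.

If $Y$ is a surface, it is rational and has Du Val singularities \cite[Theorem 1.2.7]{MP}. Hence $K_Y$ is not pseudo-effective. Outside a finite subset of $Y$, the fibres are reduced conics, which are simply connected. So $Z'$ is generically the pullback of a quasi-\'etale cover $\tilde Y\to Y$. The divisor $K_{\tilde Y}$ is not pseudo-effective, so $\tilde Y$ is ruled. Again $\dim B\le1$.

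\emph{Step 3: smoothness.} The curve $B$ has positive genus, and $Z$ has rational singularities. Hence $Z\to B$ is a morphism. Its general fibre is a smooth rational surface, and $\tilde f$ descends to an endomorphism $h$ of $B$.

The preimage of a general fibre under the \'etale map $\tilde f$ consists of $d$ fibres. Thus $\deg h=d>1$, so $B$ is an elliptic curve $E$ and $h$ is \'etale. The natural map $Z\to Z\times_{E,h}E$ is \'etale of degree one, hence an isomorphism. The finite set $\Sigma\subset E$ over which $Z\to E$ is not smooth therefore satisfies $h^{-1}(\Sigma)=\Sigma$. It follows that $\Sigma=\emptyset$.

An element of $G$ acting trivially on $E$ has a fixed point on every fibre, so it is trivial. Finally, $E/G\cong\PP^1$ because $X$ is rationally connected.
\end{proof}

The next step is an equivariant form of a familiar argument; compare \cite{CH}.

\begin{lemma}\label{mmp}
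After a birational modification over $E/G$, we may assume that $Z$ has the properties in Lemma \ref{cover}, that $Z/G$ is terminal, and that one of the following holds.
\begin{itemize}
\item[(C)] There is an equivariant conic bundle $Z\to P$ onto a $\PP^1$-bundle $P$ over $E$, and $Z/G\to P/G$ is a $K$-negative extremal contraction.
\item[(D)] The fibres of $Z\to E$ are del Pezzo surfaces, and the generic fibre of $Z/G\to\PP^1$ has Picard rank one.
\end{itemize}
\end{lemma}

\begin{proof}
The variety $Z/G$ is $\Q$-factorial. Let $Z/G\to W$ be a $K$-negative extremal contraction over $\PP^1$, and let $\varphi:Z\to Z'$ be the Stein factorization of $Z\to W$. Then $\varphi$ is equivariant and defined over $E$, and $-K_Z$ is $\varphi$-ample.

Since $R^1\varphi_*\OO_Z=0$, we have $\varphi_*\OO_{Z_e}=\OO_{Z'_e}$ for every $e\in E$. Thus $Z_e\to Z'_e$ is a contraction of a smooth rational surface with relatively ample anticanonical divisor. It either contracts disjoint $(-1)$-curves, or is a conic bundle over $\PP^1$, or contracts a del Pezzo surface to a point. Since $Z'\to E$ is flat, the same alternative occurs for all $e$, and $Z'\to E$ is smooth.

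The last two alternatives give (C) and (D). In the first, $\varphi$ is divisorial, so $W=Z'/G$ is terminal. A curve in $Z'$ fixed pointwise by some $g\ne1$ would lie in a fibre, and its strict transform in that fibre of $Z$ would also be fixed. So $G$ acts on $Z'$ freely outside a finite set. We replace $Z$ by $Z'$ and repeat.
\end{proof}

From now on $Z$ is as in Lemma \ref{mmp}. We let $S$ be a fibre of $Z\to E$, and $V'$ the generic fibre of $Z/G\to\PP^1$.

\begin{lemma}\label{caseC}
In case {\rm (C)}, suppose that $K_S^2\le4$. Then $X$ is unirational and not rational. Moreover, $\Brnr(X)\cong(\Z/2)^{c-1}$, where $c$ is the number of $G$-orbits of components of the discriminant of $Z\to P$.
\end{lemma}

\begin{proof}
Each conic bundle $Z_e\to P_e$ has exactly $m=8-K_S^2\ge4$ singular fibres. So the discriminant $\tilde D\subset P$ is \'etale of degree $m$ over $E$, and Lemma \ref{constant} applies.

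No $g\ne1$ fixes a fibre $P_e$ pointwise, since it would then fix a curve in $Z_e$. This has two consequences. First, $P\to Y:=P/G$ is quasi-\'etale. Second, the kernel $\Gamma_0$ of the action of $\Gamma$ on $\PP^1$ contains no rotation, so it is a lattice. Thus
$$\psi:Y=(\C\times\PP^1)/\Gamma\longrightarrow\PP^1/\Gamma$$
is a genus one fibration. Its fibres are irreducible and $K_Y$-trivial.

The surface $Y$ is rational and has Du Val singularities \cite[Theorem 1.2.7]{MP}. Hence its minimal resolution $Y_0$ is a relatively minimal rational elliptic surface. We have $-K_{Y_0}\sim F_0$, where $F_0$ is the support of the multiple fibre if there is one, and any fibre otherwise.

Let $\Delta\subset Y_0$ be the ramification curve of the conic bundle $Z/G\to Y$, and let $D\subset Y$ be the image of $\tilde D$. Then $\Delta$ is contained in the union of the strict transform of $D$ and the exceptional curves. In particular, it lies in fibres, and $X$ is unirational by Lemma \ref{halphen}. Since $Z/G\to Y$ is extremal, every component of $D$ does occur in $\Delta$.

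A component of $D$ has the form $\C/\Gamma_\lambda$, where $\Gamma_\lambda$ is the stabilizer of a point $\lambda\in\PP^1$. Suppose that $\Gamma_\lambda$ contains a rotation. Then this component is a smooth rational curve. At each singular point of $Y$ on it, it is the image of one coordinate axis in a cyclic quotient. So the corresponding fibre of $Y_0$ is a normal crossing tree of smooth rational curves, which contradicts Theorem \ref{cb}(1).

Hence $D$ is a disjoint union of $c$ elliptic curves in the smooth locus of $Y$. Theorem \ref{cb}(1) also shows that no exceptional curve lies in $\Delta$. So $\Delta=D$, and Theorem \ref{cb}(2) gives $\Brnr(X)$.

Each component of $D$ is the support of a fibre, so $D\sim aF_0$ for an integer $a$. A general fibre $\ell$ of $Y\to E/G$ satisfies $F_0\cdot\ell=2$ and $D\cdot\ell=m$. Thus $a=m/2\ge2$, and $2K_{Y_0}+D\sim(a-2)F_0$ is effective. By Theorem \ref{cb}(3), $X$ is not rational.
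\end{proof}

\begin{lemma}\label{caseD}
In case {\rm (D)}, either $K_S^2\ge5$, or $(r,K_S^2)$ is $(3,3)$ or $(4,4)$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ be a rotation of order $s$ with multiplier $\zeta$. It acts on the fibre over its centre, which we take as $S$. All nontrivial powers of $\gamma$ have isolated fixed points. So at a fixed point of $\gamma$, the eigenvalues on the tangent space of $S$ are primitive $s$-th roots of unity, that is, they are $\zeta^{\pm1}$.

Suppose that $s\ge3$. The pair $(\zeta,\zeta)$ cannot occur, because $\frac1s(1,1,1)$ is not terminal. Let $n$ and $n'$ count the fixed points of types $(\zeta,\zeta^{-1})$ and $(\zeta^{-1},\zeta^{-1})$. The holomorphic Lefschetz formula gives
$$\frac{n}{|1-\zeta|^2}+\frac{n'}{(1-\zeta^{-1})^2}=1.$$
The number $(1-\zeta^{-1})^2$ is not real. Hence $n'=0$ and $n=|1-\zeta|^2$. For $s=2$ the same formula gives $4=|1-\zeta|^2$ fixed points.

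Applying this also to the powers of $\gamma$, we see that $S/\langle\gamma\rangle$ has Du Val singularities. The quotient map is quasi-\'etale, so $s$ divides $K_S^2$. In particular, $r$ divides $K_S^2$.

Let $L=K_S^\perp\subset\Pic(S)_\Q$. The group $\Gamma$ acts on $L$ through a finite group, and $L^\Gamma=0$ because $V'$ has Picard rank one. By the topological Lefschetz formula, every rotation with multiplier $\zeta$ has trace $|1-\zeta|^2-3$ on $L$. Averaging over the image of $\Gamma$, we obtain
$$0=r\dim L^\Gamma=\dim L^\Lambda+\sum_{1\ne\zeta\in\mu_r}\bigl(|1-\zeta|^2-3\bigr)=\dim L^\Lambda+3-r.$$
So $r\ge3$. Together with $r\mid K_S^2$, this proves the lemma.
\end{proof}

\begin{lemma}\label{quartic}
In case {\rm (D)} with $K_S^2=4$, the threefold $X$ is not rational.
\end{lemma}

\begin{proof}
Here $r=4$. The pencils of quadrics containing the anticanonically embedded fibres form an equivariant $\PP^1$-bundle over $E$. The five cones in each pencil form an \'etale multisection. By Lemma \ref{constant}, over $\C$ the bundle is trivial and the cones sit at constant points $\lambda_1,\dots,\lambda_5\in\PP^1$. The $j$-th cone defines two pencils of conics on the fibre, with classes $C_j$ and $C_j'$.

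\emph{The group action.} An involution of $S$ lifts to an involution of $\C^5$. If its fixed points on $S$ are isolated, its eigenspaces have dimensions $3$ and $2$. It then acts trivially on the pencil of quadrics. Indeed, otherwise an anti-invariant quadric would contain the fixed plane, and this plane would meet $S$ in a curve. So, in coordinates diagonalizing the pencil, the involution changes the signs of two coordinates $x_a,x_b$. It interchanges $C_j$ and $C_j'$ exactly for $j\in\{a,b\}$.

The half-turns generate a subgroup $\Gamma_1$ of index two in $\Gamma$, and we have just seen that $\Gamma_1$ acts trivially on $\PP^1$. A rotation of order four is not a sign change, so it acts on $\PP^1$ as a nontrivial involution $\sigma$. We may assume that
$$\sigma(\lambda)=-\lambda,\qquad\lambda_2=-\lambda_1,\qquad\lambda_4=-\lambda_3,\qquad\lambda_5=0.$$
Choose a coordinate $u$ on $B=\C/\Gamma_1\cong\PP^1$ such that $\sigma(u)=-u$ and $\C\to B$ is branched at $0,\infty,1,-1$. Put $t=u^2$.

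For each branch point $u$, let $A_u\subset\{1,\dots,5\}$ be the pair of indices attached to the half-turns over $u$. The double cover of $B$ which distinguishes $C_j$ from $C_j'$ is branched at those $u$ with $j\in A_u$. So every index belongs to an even number of the four sets $A_u$. The sets $A_0$ and $A_\infty$ are $\sigma$-stable, so each is $\{1,2\}$ or $\{3,4\}$. Also $A_{-1}=\sigma A_1$.

We claim that $5\notin A_1$. Otherwise we may assume that $A_1=\{1,5\}$ and $A_{-1}=\{2,5\}$. Parity for the index $1$ forces $A_0\ne A_\infty$. Then the index $3$ occurs exactly once, a contradiction.

\emph{A conic bundle.} By Theorem \ref{surf}(2), $V'$ has a $k$-point $p$ lying on no line. The tangent hyperplanes at $p$ to the quadrics of the pencil make the blowup of $p$ a conic bundle over the pencil. Its singular fibres lie over the $\lambda_j$, and their components are the conics through $p$ in $|C_j|$ and $|C_j'|$. Thus $X$ is birational to a conic bundle over the minimal resolution $Y$ of $(B\times\PP^1)/\sigma$. Let $\Delta\subset Y$ be its ramification curve.

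Let $\phi$ and $\theta$ be the classes of the fibres of $u^2$ and $\lambda^2$ on $Y$, so that $K_Y\equiv-\phi-\theta$. Denote by $E_0,E_\infty$ the exceptional curves over $(u,\lambda)=(0,0),(\infty,0)$, and by $E_0',E_\infty'$ those over $(0,\infty),(\infty,\infty)$. Let $F_a$ be the curve induced by $u=a$. Let $L_j$ and $L_\infty$ be the curves induced by $\lambda=\lambda_j$ and $\lambda=\infty$. Then
\begin{gather*}
\phi\sim F_1\sim2F_0+E_0+E_0'\sim2F_\infty+E_\infty+E_\infty',\\
\theta\sim L_1\sim L_3\sim2L_5+E_0+E_\infty\sim2L_\infty+E_0'+E_\infty'.
\end{gather*}

Only $L_1,L_3,L_5$ can be components of $\Delta$ dominating the $t$-line. All three do occur. For if one had trivial residue, then for suitable labels the sum of the classes $C_j-C_j'$ over the corresponding indices would be a nonzero Galois invariant class in $K_S^\perp$.

Each of $A_0,A_\infty,A_1$ contains an index $j\le4$. So the residue on $L_1$ or $L_3$ is branched at a point of each of $F_0,F_\infty,F_1$. By Theorem \ref{cb}(1), these three curves lie in $\Delta$. The residue on $L_5\cong\PP^1$ can be branched only over $t=0,1,\infty$. It is unbranched over $t=1$ because $5\notin A_1$. Hence it is branched over $0$ and $\infty$, and so $E_0,E_\infty\subset\Delta$.

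Therefore $\Delta$ contains the nodal curve
$$\Delta_0=L_1+L_3+L_5+F_1+F_0+F_\infty+E_0+E_\infty.$$
The relations above give
$$2K_Y+\Delta_0\equiv\tfrac12(\theta-E_0'-E_\infty')\equiv L_\infty.$$
Numerical and linear equivalence agree on $Y$, so Theorem \ref{cb}(3) applies.
\end{proof}

\section{Proofs of Theorems and Corollaries}

\begin{setup}
{\bf Proof of Theorem \ref{main}.}
We use the morphism $X=Z/G\to E/G=\PP^1$ of Lemma \ref{cover}. Its generic fibre $V$ is $k$-birational to the surface $V'$ obtained in Lemma \ref{mmp}.

We first prove (2). Take a resolution $\hat X$ with generic fibre $V$, so that $\Br(\hat X)\subset\Br(V)$. Let $b\in\PP^1$, let $e\in E$ lie over $b$, and let $k_b$ be the fraction field of the henselization of $\OO_{\PP^1,b}$. Since $Z\to E$ is smooth, the Galois group of $k_b$ acts on $\Pic V_{\bar k}\cong\Pic Z_e$ through the cyclic stabilizer $G_e$. By Theorem \ref{surf}(3) and Lemma \ref{H1},
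$$\Br(V_{k_b})=H^1(G_e,\Pic Z_e)=0.$$
The henselization of $\hat X$ at the generic point of a divisor over $b$ contains that of $\PP^1$ at $b$. So every class in $\Br(V)$ has trivial residue along every such divisor. This proves (2).

If $K_{V'}^2\ge5$, then $V$ and $X$ are rational by Theorem \ref{surf}(1). Suppose that $K_{V'}^2\le4$. In case (C), $X$ is unirational and irrational by Lemma \ref{caseC}. In case (D), $V'$ has degree $3$ or $4$ by Lemma \ref{caseD}, so $X$ is unirational by Theorem \ref{surf}(2). In degree $4$, it is irrational by Lemma \ref{quartic}. In degree $3$, it is irrational by (2), unless $\Br(V')=0$. Whenever $X$ is irrational, $V$ is not $k$-rational. This proves (1) and (3). \qed
\end{setup}

\begin{corollary}\label{uni}
Let $X$ be a rationally connected $\Q$-factorial terminal projective threefold with an endomorphism of degree $>1$ and a $K_X$-negative extremal contraction onto a curve or a surface. Then $X$ is unirational.
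\end{corollary}

\begin{proof}
Use \cite[Theorem 1.1]{Zh} if $R_f\ne0$, and Theorem \ref{main} if $R_f=0$.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{examples}.}
Both examples have the form $(E\times S)/G$, with $S$ a rational surface and $E/G=\PP^1$. They are $\Q$-factorial, and rationally connected by \cite{GHS}. The endomorphisms constructed below are quasi-\'etale, so unirationality will follow from Theorem \ref{main}.

(1) Let $A$ and $B$ be forms of degree $n$ in $\lambda_0^2,\lambda_1^2$ such that $AB$ has $4n$ distinct zeros on $\PP^1$. These zeros avoid $0$ and $\infty$. Let $S\to\PP^1$ be the smooth conic bundle
$$z^2=A(\lambda)x^2+B(\lambda)y^2,$$
where $x,y,z$ have weights $0,0,n$ with respect to $(\lambda_0,\lambda_1)$. Let $G=\langle\sigma,\tau\rangle\cong(\Z/2)^2$, where $\sigma$ changes the signs of $\lambda_1$ and $x$, and $\tau$ changes the sign of $z$. On an elliptic curve $E$, let $\sigma$ act as $-1$ and $\tau$ as a translation of order two. Put $X_n=(E\times S)/G$.

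The element $\tau$ acts freely on $E\times S$. The fixed points of $\sigma$ and $\sigma\tau$ on $S$ lie on the two smooth fibres over $0$ and $\infty$. Both elements act nontrivially on these fibres, since they send $x/y$ to $-x/y$. So the singularities of $X_n$ are terminal, of type $\frac12(1,1,1)$.

The involution $\tau$ interchanges the components of every singular fibre of $S$. Hence $X_n\to(E\times\PP^1)/G$ is a $K$-negative extremal contraction. Multiplication by $3$ on $E$, with the identity on $S$, commutes with $G$. It induces an endomorphism of $X_n$ of degree $9$.

We are in case (C), and the $4n$ components of the discriminant form $2n$ orbits. By Lemma \ref{caseC}, $\Brnr(X_n)\cong(\Z/2)^{2n-1}$. This group is the torsion of $H^3(-,\Z)$ on a resolution, so it takes only finitely many values in a bounded family.

(2) Let $\omega=e^{2\pi i/3}$ and $S=\{x^3+y^3+z^3+w^3=0\}$. Let $G=\langle g,\tau\rangle\cong(\Z/3)^2$, where
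$$g={\rm diag}(1,\omega,\omega^2,1),\qquad\tau={\rm diag}(1,1,1,\omega).$$
On $E=\C/\Z[\omega]$, let $g$ act as multiplication by $\omega$, and $\tau$ as translation by a nonzero $g$-fixed point. Put $X=(E\times S)/G$. Multiplication by $4$ on $E$ commutes with $G$ and induces an endomorphism of degree $16$.

The element $\tau$ acts freely on $E\times S$. Each $g\tau^j$ has three fixed points on $S$, with eigenvalues $(\omega,\omega^2)$. So the singularities of $X$ are terminal, of type $\frac13(1,1,2)$. The quotient $S/\langle\tau\rangle$ is $\PP^2$, so $\Pic(S)^G=\Z H$, where $H$ is the hyperplane class. Hence $X\to E/G$ is a $K$-negative extremal contraction. By Theorem \ref{main}(2), $\Brnr(X)=H^1(G,\Pic S)$.

For $i,j\in\Z/3$, consider the lines $\ell_{ij}=\{x=-\omega^iz,\ w=-\omega^jy\}$. They satisfy $\sum_i\ell_{ij}\sim\sum_j\ell_{ij}\sim H$. The element $g$ sends $(i,j)$ to $(i+1,j-1)$, and $\tau$ sends it to $(i,j+1)$. The divisor $D=\sum_{i+j=0}\ell_{ij}$ is $g$-invariant, and in $\Pic(S)/3$ we have
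$$\tau D-D=-\sum_{i,j}(i+j+1)\,\ell_{ij}=0.$$
So $D$ is $G$-invariant modulo $3$. We have $D\cdot\ell_{00}=-1$, while $D$ has intersection number $3$ with the line $\{x=-y,\ z=-w\}$. Thus $D$ is not a multiple of $H$ modulo $3$. Its image under the connecting map $(\Pic(S)/3)^G\to H^1(G,\Pic S)$ therefore has order $3$. \qed
\end{setup}

\begin{setup}
{\bf Proof of Theorem \ref{fano}.}
On $M=(\PP^1)^4$, with affine coordinates $x=(x_1,x_2,x_3,x_4)$, define
$$a(x)=(x_2^{-1},x_1,x_4^{-1},x_3),\qquad b(x)=(x_3^{-1},x_4,x_1,x_2^{-1}),\qquad\varepsilon(x)=-x.$$
The maps $a$ and $b$ generate the quaternion group $Q_8$, whose centre is generated by $\iota(x)=(x_i^{-1})$. Put $G=Q_8\times\langle\varepsilon\rangle$ and $X=M/G$.

The involutions of $G$ are $\iota$, $\varepsilon$ and $\iota\varepsilon$. Each acts nontrivially on all four factors, so it has isolated fixed points with derivative $-1$. An element of order four has square $\iota$ and interchanges the factors in pairs. Its eigenvalues at a fixed point are therefore $i,i,-i,-i$. In all cases the determinant is $1$ and the age is $2$. By the Reid--Tai criterion, $X$ has isolated terminal Gorenstein quotient singularities.

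The map $M\to X$ is quasi-\'etale, and $G$ permutes the factors transitively. So $X$ is a $\Q$-factorial Fano variety of Picard number one. For odd $q$, the map $(x_i)\mapsto(x_i^q)$ commutes with $G$. It descends to a polarized endomorphism of degree $q^4$.

Let $U$ be the smooth locus of $X$. The Hochschild--Serre spectral sequence gives an exact sequence
$$\Z\cong\Pic(M)^G\longrightarrow H^2(G,\C^*)\longrightarrow\Br(U).$$
The middle group is $(\Z/2)^2$, which is not cyclic. So some $\beta\in H^2(G,\C^*)$ has nonzero image in $\Br(U)$.

No two of the three involutions have a common fixed point. Hence every stabilizer is cyclic or isomorphic to $Q_8$, and has trivial Schur multiplier. The decomposition group of a divisorial valuation centred at a singular point of $X$ lies in such a stabilizer. So $\beta$ becomes trivial over the henselization at that valuation. Therefore $\beta$ defines a nonzero element of $\Brnr(X)$. \qed
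\end{setup}

Finally, the terminal hypothesis in \cite[Theorem 1.1]{Zh} cannot be weakened to a canonical one, even when $R_f\ne0$.

\begin{proposition}
Every conic bundle over a surface is birational to a $\Q$-factorial projective threefold with canonical singularities, a $K$-negative extremal contraction onto a surface, and a ramified endomorphism of degree $3$.
\end{proposition}

\begin{proof}
Let $(a,b)$ be the class of the generic conic over the function field $K$ of the base. If this class is trivial, take the product of $\PP^1$ with a smooth model of $K$. Otherwise $K(\sqrt a,\sqrt b)$ is Galois over $K$ with group $G=(\Z/2)^2$. Let $S$ be a smooth projective equivariant model of this field. Let $G$ act on $\PP^1$ by $z\mapsto-z$ and $z\mapsto1/z$.

Then $(S\times\PP^1)/G\to S/G$ is a $K$-negative extremal contraction, and its generic fibre is the conic $(a,b)$. At a fixed point, each involution has at least two eigenvalues $-1$. So the quotient is canonical. The map $z\mapsto z^3$ commutes with $G$ and gives the endomorphism.
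\end{proof}

In particular, a smooth cubic threefold has such a model. Extending Corollary \ref{uni} to canonical singularities would prove that every conic bundle over a rational surface is unirational.

\begin{thebibliography}{CKPZ}
\bibitem[AM]{AM} M. Artin and D. Mumford, Some elementary examples of unirational varieties which are not rational, Proc. London Math. Soc. 25 (1972).
\bibitem[BP]{BP} F. Bogomolov and Yu. Prokhorov, On stable conjugacy of finite subgroups of the plane Cremona group, I, Cent. Eur. J. Math. 11 (2013).
\bibitem[CKPZ]{CKPZ} L. F. Cavenaghi, L. Katzarkov, D. Pomerleano and Z. Zhang, An atomic approach to Shokurov's conic-bundle conjecture, arXiv:2610.41174.
\bibitem[CH]{CH} B. Claudon and A. H\"oring, Threefolds with quasi-projective universal cover, arXiv:1009.3739.
\bibitem[CD]{CD} F. Cossec and I. Dolgachev, Enriques surfaces I, Birkh\"auser, 1989.
\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, Families of rationally connected varieties, J. Amer. Math. Soc. 16 (2003).
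\bibitem[GKP]{GKP} D. Greb, S. Kebekus and T. Peternell, \'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties, Duke Math. J. 165 (2016).
\bibitem[HKY]{HKY} A. Hoshi, M. Kang and A. Yamasaki, Multiplicative invariant fields of dimension $\le6$, Mem. Amer. Math. Soc. 283 (2023).
\bibitem[Is]{Is} V. A. Iskovskikh, Factorization of birational maps of rational surfaces from the viewpoint of Mori theory, Russian Math. Surveys 51 (1996).
\bibitem[Ko]{Ko} J. Koll\'ar, Unirationality of cubic hypersurfaces, J. Inst. Math. Jussieu 1 (2002).
\bibitem[KM]{KM} J. Koll\'ar and S. Mori, Birational geometry of algebraic varieties, Cambridge Univ. Press, 1998.
\bibitem[KX]{KX} J. Koll\'ar and C. Xu, Fano varieties with large degree endomorphisms, arXiv:0901.1692.
\bibitem[LZZ]{LZZ} X. Lin, N. Zhang and S. Zhang, Stably irrational varieties with full exceptional collections, arXiv:2612.20802.
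\bibitem[Ma]{Ma} Yu. I. Manin, Cubic forms, 2nd ed., North-Holland, 1986.
\bibitem[MZZ]{MZZ} S. Meng, D.-Q. Zhang and G. Zhong, Non-isomorphic endomorphisms of Fano threefolds, arXiv:2008.10295.
\bibitem[MP]{MP} S. Mori and Yu. Prokhorov, On $\Q$-conic bundles, Publ. Res. Inst. Math. Sci. 44 (2008).
\bibitem[NZ]{NZ} N. Nakayama and D.-Q. Zhang, Polarized endomorphisms of complex normal varieties, Math. Ann. 346 (2010).
\bibitem[Ou]{Ou} W. Ou, Singular rationally connected threefolds with non-zero pluri-forms, arXiv:1401.2014.
\bibitem[Pr]{Pr} Yu. Prokhorov, The rationality problem for conic bundles, Russian Math. Surveys 73 (2018).
\bibitem[Sh]{Sh} E. Shinder, The Bogomolov--Prokhorov invariant of surfaces as equivariant cohomology, Bull. Korean Math. Soc. 54 (2017).
\bibitem[Zh]{Zh} D.-Q. Zhang, Rationality of rationally connected threefolds admitting non-isomorphic endomorphisms, arXiv:1011.1705.
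\bibitem[Zh2]{Zh2} D.-Q. Zhang, Polarized endomorphisms of uniruled varieties, arXiv:0903.1256.
\bibitem[Zq]{Zq} Q. Zhang, Rational connectedness of log $\Q$-Fano varieties, J. Reine Angew. Math. 590 (2006).
\end{thebibliography}
\end{document}
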